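# Probabilistic bisection converges as quickly as stochastic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frazier, Henderson and Waeber proved that probabilistic bisection with tests of power one locates a root with error $O_P(t^{-1/2+\varepsilon})$ after $t$ observations. They conjectured that the true order is $t^{-1/2}\log t$. We prove this upper bound and show that its sharpness depends on the arithmetic of the update parameter $p$. The worst-case error of the average query point has order $t^{-1/2}\log t$ for $p=(1+\sqrt5)/4$, but order $\sqrt{\log t/t}$ for every rational $p$. For rational $p$ we also find the exact exponential rate of the medians, and we show that a least-squares fit to the data of the unchanged algorithm is $\sqrt t$-consistent with the optimal variance. Finally, with a different stopping boundary, probabilistic bisection attains the minimax rate $t^{-1/(2\kappa)}$ at a root of unknown order $\kappa$, with no logarithmic loss.

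## 1. Setting and previous results

A query at $x\in[0,1]$ returns a fresh observation $Y(x)$. Its sign ($+1$ if $Y(x)\ge0$, otherwise $-1$) points towards an unknown root $x^*\in[0,1]$ with probability $(1+\theta(x))/2$. We assume $\theta(x)>0$ for $x\ne x^*$.

Fix $p\in(1/2,1)$ and $q=1-p$. The *probabilistic bisection algorithm* (PBA) [2] maintains a probability measure $\mu_n$ with density $f_n$, starting from $f_0\equiv1$. At the median $X_n$ it obtains an answer $Z_n\in\{\pm1\}$. It multiplies the density by $2p$ on the indicated side of $X_n$ (the right side if $Z_n=1$) and by $2q$ on the other side.

Let $\mathcal G_n$ be the history up to the choice of $X_n$, and let $d_n=|X_n-x^*|$. We use two conditions on the answers.

- **(E)** On $\{X_n\ne x^*\}$, $P(Z_n\text{ is wrong}\mid\mathcal G_n)\le q$.
- **(N)** For a constant $e_0>0$, $P(Z_n=z\mid\mathcal G_n)\ge e_0$ for $z=\pm1$.

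In the *classical* PBA, answers are independently wrong with probability $q$.

The *FHW algorithm* [1] obtains $Z_n$ by adding up signs observed at $X_n$ until the sum $S_m$ of the first $m$ of them satisfies
$$|S_m|\ge k_m:=\sqrt{2m\log((m+1)/\gamma)}.$$
It then returns the sign of the sum. A walk with zero drift ever stops with probability at most $\gamma$, and the test errs with probability at most $\gamma/2$ [1, §§3, 6]. We take $0<\gamma\le2q$, so (E) holds. If $\sup\theta<1$, then (N) holds too, since a fixed number of equal initial signs determines the answer. As in [1, Assumption 3], statements about the FHW algorithm assume that almost surely $X_n\ne x^*$ for all $n$.

Let $N_n$ be the length of test $n$, and let $T_n=N_0+\dots+N_n$. Number the individual queries and observations consecutively as $(x_s,Y_s)$, and put
$$\bar x_t=\frac1t\sum_{s\le t}x_s .$$

**Known results for the PBA.** Frazier, Henderson and Waeber [1] give two main theorems.

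1. For some unspecified $r>0$, $e^{rn}d_n\to0$ almost surely.
2. If $\theta(x)\ge c_0|x-x^*|$, an estimator depending on $\varepsilon$ has error $O_P(T_n^{-1/2+\varepsilon})$.

They conjecture that the true order of the error is $T_n^{-1/2}\log T_n$. They also report being unable to analyse the natural estimator $\bar x_{T_n}$. I know of no later improvement of these bounds for their algorithm. For the classical PBA, geometric convergence is proved in [3] and [5], and Shayevitz and Feder [4] proved that it achieves channel capacity for a uniformly random root.

**Known results for other algorithms.** Averaged stochastic approximation is $\sqrt t$-consistent with optimal variance at a simple root [7]. If the signal grows like $|x-x^*|^\kappa$, the minimax lower bound has order $t^{-1/(2\kappa)}$ [6, 8]. The procedures in [6, 9, 10] attain this without knowing $\kappa$, but only up to logarithmic factors. The most recent is the sequential-test bisection of Yu, Banerjee and Ritov [6]. They remove the logarithms only at simple roots, using a separate randomized design and a fitted line.

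## 2. New results

Put $\lambda_0=p\log 2p+q\log 2q>0$ and $\ell_n=\log f_n(x^*)$. Thus $\ell_n$ changes by $\log2p$ at each correct answer and by $\log 2q$ at each wrong one.

**Theorem 1 (exact rate of the medians).** Let $p$ be rational and $x^*\in(0,1)$. Assume (E), (N), and that almost surely $X_n\neq x^*$ for all $n$. Then almost surely
$$\log d_n=-\ell_n+O(\log n).$$
In particular, for the FHW algorithm with $\sup\theta<1$ and $\theta(x)\to0$ as $x\to x^*$,
$$-\frac1n\log d_n\to(1-e_*)\log2p+e_*\log2q\quad\text{a.s.},$$
where $2e_*$ is the probability that the test ever stops under zero drift. For the classical PBA,
$$n^{-1/2}(\log d_n+n\lambda_0)\Rightarrow\mathcal N\big(0,\,pq\log^2(p/q)\big).$$

**Theorem 2 (the conjectured rate).** Run the FHW algorithm, and suppose $\theta(x)\ge c_0|x-x^*|$. Let $t\ge2$.

**(a)** For every $p$,
$$E(\bar x_t-x^*)^2\le C\frac{\log^2t}{t},\qquad |\bar x_t-x^*|=O\Big(\frac{\log t}{\sqrt t}\Big)\ \text{ a.s.},$$
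where $C=C(p,\gamma,c_0)$.

**(b)** If $p$ is rational and $\sup\theta<1$, then
$$E|\bar x_t-x^*|\le C\sqrt{\frac{\log t}{t}},$$
where $C=C(p,\gamma,c_0,\sup\theta)$. If also $x^*\in(0,1)$, then almost surely $|\bar x_t-x^*|=O\big(\sqrt{(\log t)(\log\log t)/t}\big)$.

**(c)** Let $Y(x)$ be $x^*-x$ plus noise uniform on $[-2,2]$. Then
$$\sup_{x^*}E|\bar x_t-x^*|\asymp\begin{cases}\sqrt{\log t/t}&\text{if $p$ is rational},\\[2pt] (\log t)/\sqrt t&\text{if }p=(1+\sqrt5)/4.\end{cases}$$
The supremum excludes the countably many possible medians.

Part (a) needs no hypothesis beyond those of [1, Theorem 2]. At $t=T_n$ it gives the conjectured upper bound, for the estimator left open in [1]. Parts (b) and (c) show that the conjectured order is too pessimistic for rational $p$, and that some arithmetic hypothesis is needed to improve it.

**Theorem 3 (the rate and variance of stochastic approximation).** Run the FHW algorithm with rational $p$. Suppose $x^*\in(0,1)$, $\sup\theta<1$, and $c_0|x-x^*|\le\theta(x)\le c_1|x-x^*|$. Suppose also that, for some $b\ne0$ and $\alpha>0$, we have $\sup_xE|Y(x)|^{2+\alpha}<\infty$ and, as $x\to x^*$,
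$$EY(x)=b(x-x^*)+O(|x-x^*|^{1+\alpha}),\qquad \operatorname{Var}Y(x)\to\sigma^2 .$$
Let $\hat x_t$ be the zero of the ordinary least-squares line through $(x_s,Y_s)_{s\le t}$, defined arbitrarily if there is no unique zero. Then
$$\sqrt t\,(\hat x_t-x^*)\Rightarrow\mathcal N(0,\sigma^2/b^2).$$
In contrast, $\limsup_t\sqrt{t/\log t}\,|\bar x_t-x^*|>0$ almost surely.

This is the limit law of averaged stochastic approximation [7], obtained without changing any query of the FHW algorithm.

For the last result, fix a rational $p$, such as $3/4$, and a budget $T$. Replace the boundary $k_m$ by
$$k_m^T=\sqrt{4m\log\!\big(6(1+|j(m)|)^2/q\big)},\qquad j(m)=\lceil\log_2(m/T)\rceil .$$
Reverse each test's answer independently with probability $q/2$. Let $\tilde x_T$ be a median of $x_1,\dots,x_T$, and put $L(z)=\log(e+|\log z|)$.

**Theorem 4 (adaptation with no logarithmic loss).** Suppose $\theta(x)\ge c_0|x-x^*|^\kappa$ for some $c_0,\kappa>0$, neither known to the algorithm. For every $x^*\in[0,1]$, $T\ge1$ and $z\ge1$,
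$$P\Big(|\tilde x_T-x^*|>\Big(\frac{z}{c_0^2T}\Big)^{1/(2\kappa)}\Big)\le C\,\frac{L(z)}z .$$
If $\kappa>1/2$, then also
$$E|\bar x_T-x^*|\le C\,(c_0^2T)^{-1/(2\kappa)}.$$
Here $C$ depends only on $p$ and $\kappa$.

This matches the minimax lower bound. It also holds in the sub-Gaussian model of [6], where it closes the logarithmic gap for every $\kappa>0$; see Section 9.

The main new tool is the following estimate.

**Proposition 5 (boundedly many tests per scale).** If $p$ is rational and (E), (N) hold, then for all $x^*\in[0,1]$ and $r>0$,
$$E\,\#\{n:r<d_n\le2r\}\le C(p,e_0).$$

**Sources of ideas.** The mass ratio in Lemma 6 comes from [1, Lemma 2], although we count different events with it. Tracking the root's quantile through iterated maps follows [4]. Special values of $p$ for which medians recur go back to Schalkwijk [11]. Least squares is used for root finding in [12] and [6]. Building a stopping boundary on geometric blocks is the method of Darling and Robbins [13].

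Below, $c$ and $C$ are positive constants that may change from line to line. Condition (E) is always in force.

## 3. Counting distant queries

Put $\chi=p-q$ and $\rho=(\sqrt p+\sqrt q)/\sqrt2$. Note that $2\sqrt{pq}\le\rho<1$.

For $V_n(y)=2\mu_n([0,y])-1$, the update rule reads
$$V_{n+1}(y)=\Phi_{Z_n}(V_n(y)),\qquad \Phi_z(v)=v-z\chi(1-|v|).$$
Each $\Phi_z$ is an increasing bijection of $[-1,1]$ with slopes $2p$ and $2q$. The two answers act on $w=1-|v|$ by
$$w\mapsto2qw\qquad\text{and}\qquad w\mapsto\min(2pw,\,2-2pw).\tag{1}$$
Call them *contracting* and *expanding*, respectively. The expanding answer is the one pointing towards $y$. At $v=0$ the two maps in (1) agree.

Write $V_n=V_n(x^*)$ and $w_n=1-|V_n|$. The mass between $X_n$ and $x^*$ is $|V_n|/2$. Call time $n$ *central* if $w_n\ge1/2$.

Suppose $x^*\in(0,1)$. Always $w_{n+1}\ge2qw_n$. At a noncentral time, (1) and (E) give
$$E[w_{n+1}^{-1/2}\mid\mathcal G_n]\le\Big(\frac p{\sqrt{2p}}+\frac q{\sqrt{2q}}\Big)w_n^{-1/2}=\rho\, w_n^{-1/2}.\tag{2}$$
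Hence at all times
$$E[w_{n+1}^{-1/2}\mid\mathcal G_n]\le\rho\, w_n^{-1/2}+q^{-1/2}.\tag{3}$$

**Lemma 6.** For $0<y<x^*\le 1$, let $R_n=\mu_n([0,y])/\mu_n([y,x^*])$. Then
$$E[\sqrt{R_{n+1}}\mid\mathcal G_n]\le\big(1-\tfrac12(1-\rho)V_n^+\big)\sqrt{R_n}.\tag{4}$$
If $\tau$ is a stopping time and $J=\#\{n\ge\tau:X_n\le y\}$, then on $\{\tau<\infty\}$, for integers $k\ge0$,
$$P(J>k\mid\mathcal G_\tau)\le\frac{\rho^k}{\sqrt{\mu_\tau([y,x^*])}},\qquad E[J\mid\mathcal G_\tau]\le C\log\frac e{\mu_\tau([y,x^*])}.\tag{5}$$
The mirror statements hold to the right of $x^*$.

*Proof.* If $X_n\ge x^*$, then $R_{n+1}=R_n$ and $V_n^+=0$.

If $X_n\le y$, put $a=\chi/(2\mu_n([0,y]))\in[\chi/2,\chi]$. The ratio $R_{n+1}/R_n$ is $1-a/p$ after a correct answer and $1+a/q$ after a wrong one. By (E), its square root has conditional mean at most
$$\sqrt{p(p-a)}+\sqrt{q(q+a)}\le\rho.$$
The inequality holds because the left side decreases in $a$ and equals $\rho$ at $a=\chi/2$.

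If $y<X_n<x^*$, put $a=\mu_n([X_n,x^*])/\mu_n([y,x^*])\in[V_n/2,1]$. The two ratios are now $q/(q+\chi a)$ and $p/(p-\chi a)$. The conditional mean of the square root is at most
$$p\sqrt{\frac q{q+\chi a}}+q\sqrt{\frac p{p-\chi a}}.$$
This is convex in $a$, equals $1$ at $a=0$, and equals $2\sqrt{pq}\le\rho$ at $a=1$. It is therefore at most $1-(1-\rho)a$. This proves (4).

The same calculations show that $\sqrt{R_n}\,\rho^{-\#\{\tau\le i<n:\,X_i\le y\}}$ is a supermartingale for $n\ge\tau$. Since $X_n\le y$ implies $R_n\ge1$, it reaches $\rho^{-k}$ on $\{J>k\}$. The maximal inequality gives the first bound in (5). Summing the minimum of that bound and $1$ over $k$ gives the second. ∎

Let $J(r)=\#\{n:d_n\ge r\}$ for $0<r\le1$. Taking $\tau=0$ on both sides of the root gives $P(J(r)>2k)\le2\rho^kr^{-1/2}$. Summation, and Borel–Cantelli along dyadic $r$, give
$$EJ(r)\le C\log(e/r),\qquad J(r)=O(\log(e/r))\ \text{ a.s.}\tag{6}$$

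## 4. An arithmetic anti-concentration estimate

In this section $x^*\in(0,1)$. The first lemma turns a gain at central times into exponential decay.

**Lemma 7.** Fix an integer $H\ge1$ and $\varepsilon\in(0,1)$. Let $Q_n,\dots,Q_{n+j}$ be a nonnegative supermartingale such that
$$E[Q_{i+H}\mid\mathcal G_i]\le(1-\varepsilon)Q_i$$
whenever $i\in[n,n+j-H]$ is central. Then
$$P(Q_{n+j}\ge1\mid\mathcal G_n)\le Ce^{-cj}\big(Q_n+w_n^{-1/2}\big),$$
with constants depending only on $p,H,\varepsilon$.

*Proof.* We may assume $k=j-H+1\ge1$. Let $\xi_i$ count the central times in $[n,n+i)$. By (2) and the bound $w_{i+1}\ge2qw_i$, the process
$$w_{n+i}^{-1/2}\rho^{-i}(\rho\sqrt{2q})^{\xi_i}$$
is a supermartingale. Since $w_{n+k}\le1$, for a small $\eta=\eta(p)>0$ we get
$$P(\xi_k\le\eta k\mid\mathcal G_n)\le\rho^k(\rho\sqrt{2q})^{-\eta k}w_n^{-1/2}\le\rho^{k/2}w_n^{-1/2}.$$

Let $\xi^{(a)}$ count the central times in $[n,n+k)$ that are congruent to $a$ modulo $H$. Conditioning successively along this residue class gives
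$$E[Q_{n+j}(1-\varepsilon)^{-\xi^{(a)}}\mid\mathcal G_n]\le Q_n.$$
If $\xi_k>\eta k$, some $\xi^{(a)}$ exceeds $\eta k/H$. By Markov's inequality,
$$P(Q_{n+j}\ge1,\ \xi_k>\eta k\mid\mathcal G_n)\le H(1-\varepsilon)^{\eta k/H}Q_n.$$
Adding the two bounds proves the lemma. ∎

The next lemma is the only place where rationality is used.

**Lemma 8.** Let $p$ be rational and assume (N). There are constants $\Lambda>1$, $c$ and $C$, depending only on $p$ and $e_0$, such that for all $n,j\ge0$,
$$P(|V_{n+j}|\le\Lambda^{-j}\mid\mathcal G_n)\le Ce^{-cj}w_n^{-1/2}.$$

*Proof.* We may assume $j\ge1$.

*Step 1: reduction to an exact hit.* Choose a positive integer $D$ such that $D/(2p)$ and $D/(2q)$ are integers, and put $\Lambda=4D/q$. The preimage of $0$ under any composition of $j$ maps $\Phi_{\pm1}$ lies in $D^{-j}\mathbb Z$. The inverse of such a composition is $(2q)^{-j}$-Lipschitz. So if $|V_{n+j}|\le\Lambda^{-j}$, the preimage of $0$ under the realized composition is within $(8D)^{-j}$ of $V_n$.

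At most one point of $D^{-j}\mathbb Z\cap[-1,1]$ is that close to $V_n$. If there is none, the conditional probability is zero. Otherwise call this $\mathcal G_n$-measurable point $\zeta_n$, and set $\zeta_{i+1}=\Phi_{Z_i}(\zeta_i)$. Then
$$\{|V_{n+j}|\le\Lambda^{-j}\}\subseteq\{\zeta_{n+j}=0\}.$$
Moreover, $|\zeta_i-V_i|\le2^j(8D)^{-j}\le1/4$ for $n\le i\le n+j$. So the rational number $y_i=1-|\zeta_i|$ is at least $1/4$ at every central time in this range.

*Step 2: an irreversible obstruction.* Since $2p\in(1,2)$, some prime divides its reduced denominator. Let $\nu$ be the valuation at that prime. Then $\nu(2)\in\{0,1\}$, and
$$\nu(2p)=\nu(2-2p)=\nu(2q)=-h$$
for an integer $h\ge1$. By (1), $\nu(y_i)<0$ implies $\nu(y_{i+1})=\nu(y_i)-h<0$. Hence $Q_i=\mathbf 1\{\nu(y_i)\ge0\}$ is nonincreasing. Also, $\zeta_{n+j}=0$ implies $Q_{n+j}=1$.

*Step 3: the obstruction can always be reached.* Choose $H_0$ with $(2p)^{H_0}>4$, and put $H=H_0+2$. From any rational $y\in[1/4,1]$, some sequence of at most $H$ answers makes the valuation negative:

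- If $\nu(y)<Hh$, use $H$ contracting answers.
- Otherwise, let $k\le H_0$ be least with $(2p)^ky>1$. Then $k$ expanding answers lead to $2-(2p)^ky$. Since $\nu((2p)^ky)\ge2h>\nu(2)$, this number has valuation $\nu(2)\le1$. Two contracting answers now make the valuation negative.

By (N), $E[Q_{i+H}\mid\mathcal G_i]\le(1-e_0^H)Q_i$ at central times $i\in[n,n+j-H]$. Apply Lemma 7, noting that $Q_n\le1\le w_n^{-1/2}$. ∎

## 5. Proof of Proposition 5

By symmetry it suffices to count medians in $[x^*-2r,x^*-r)$, and we may assume $x^*>r$. Put
$$I=[x^*-2r,x^*]\cap[0,1],\qquad m_n=\mu_n(I).$$
For a constant $\delta\in(0,1/4]$ to be chosen, let
$$\tau=\inf\{n:m_n\ge\delta\},\qquad K=\#\{n<\tau:X_n\in I\}.$$
We first show that $EK\le C$.

If $X_n\in I$, then $|V_n|\le2m_n$, so every time counted by $K$ is central. Thus $K=0$ if there is no central time before $\tau$; this covers the case $x^*=1$. Otherwise, condition on the history at the first central time and shift time. Steps 1–3 below do not use the uniform prior, so in them we may assume $w_0\ge1/2$.

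In those steps we also truncate $\tau$ at a fixed integer, which makes all sums finite. Monotone convergence removes the truncation at the end.

Fix $s>0$ so small that $2^s\rho<1$ and $(2\Lambda)^se^{-c}<1$, with $\Lambda,c$ from Lemma 8. Define
$$U=E\sum_{i<\tau}m_i^s,\qquad U'=E\sum_{i<\tau}m_i^sw_i^{-1/2}.$$
The constants in Steps 1–3 do not depend on $\delta$.

*Step 1: $EK\le C(1+U')$.* Suppose $n$ is counted by $K$. Let $j\ge0$ be the largest integer with $2m_n\le\Lambda^{-j}$. Then $|V_n|\le\Lambda^{-j}$. If $j>n$, this gives $|V_n|\le\Lambda^{-n}$. If $j\le n$, then $m_{n-j}\ge2^{-j}m_n>(2\Lambda)^{-j-1}$. Consequently
$$K\le\sum_{n\ge0}\mathbf 1\{|V_n|\le\Lambda^{-n}\}+\sum_{j\ge0}(2\Lambda)^{s(j+1)}\sum_{i<\tau}m_i^s\,\mathbf 1\{|V_{i+j}|\le\Lambda^{-j}\}.$$
Apply Lemma 8 from time $0$ in the first sum and from time $i$ in the second. The resulting geometric series converge by the choice of $s$.

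*Step 2: $U'\le C(1+U)$.* Since $m_{i+1}\le2m_i$, inequality (3) gives
$$U'\le\sqrt2+2^s\rho\,U'+2^sq^{-1/2}U.$$
Rearrange, using $2^s\rho<1$.

*Step 3: $U\le C(1+\delta^sEK)$.* If $X_i\notin I$, then $m_{i+1}/m_i$ is $2p$ after a correct answer and $2q$ after a wrong one. By (E) and Jensen's inequality,
$$E[m_{i+1}^s\mid\mathcal G_i]\ge e^{s\lambda_0}m_i^s\ge(1+s\lambda_0)m_i^s.$$
So for every $i<\tau$,
$$E[m_{i+1}^s-m_i^s\mid\mathcal G_i]\ge s\lambda_0m_i^s-(1+s\lambda_0)\delta^s\,\mathbf 1\{X_i\in I\}.$$
Summing over $i<\tau$ and taking expectations gives $1\ge s\lambda_0U-(1+s\lambda_0)\delta^sEK$.

*Conclusion.* The three steps give $EK\le C+C\delta^sEK$. Choose $\delta=\delta(p,e_0)$ with $C\delta^s\le1/2$. Then $EK\le2C$.

Return to the original time origin. The ratio $\mu_n([x^*-r,x^*])/m_n$ starts at $1/2$ or more. It is unchanged when $X_n\notin I$, and otherwise is multiplied by at least $q/p$. Hence on $\{\tau<\infty\}$,
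$$\mu_\tau([x^*-r,x^*])\ge(\delta/2)(q/p)^K.$$
By (5), the expected number of $n\ge\tau$ with $X_n\le x^*-r$ is at most $C(1+EK)$. At most $K$ of the medians we are counting occur before $\tau$. ∎

## 6. Proof of Theorem 1

We first record the facts we need about the FHW test. Put $M(\theta)=\theta^{-2}\log(1/\theta)$.

**Lemma 9.** Let $N$ be the length of the test when the signs have mean $\theta>0$.

1. If $0<\vartheta\le\theta$, then $P(N>m)\le e^{-m\vartheta^2/8}$ for integers $m\ge C\vartheta^{-2}\log(e/\vartheta)$. Hence $EN\le C\vartheta^{-2}\log(e/\vartheta)$.
2. If $\theta\le1/e$, then $P(m\le N\le M(\theta))\le Cm^{-1/8}$ for all $m\ge1$.
3. As $\theta\to0$, $\liminf P(N>M(\theta))\ge1-\gamma$, and the error probability tends to $e_*$.

*Proof.* In the range of part 1 we have $k_m\le m\vartheta/2$. Apply Hoeffding's inequality to $P(S_m<k_m)$.

Hoeffding's maximal inequality gives
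$$P\Big(\max_{j\le2a}|S_j-j\theta|\ge k_a/2\Big)\le2e^{-k_a^2/(16a)}\le2a^{-1/8}.$$
Summing over $a=m,2m,4m,\dots$ yields, for every $\theta\geq 0$,
$$P(\exists j\ge m:\ |S_j-j\theta|\ge k_j/2)\le Cm^{-1/8}.\tag{7}$$
If $\theta\le1/e$ and $j\le M=M(\theta)$, then
$$\frac{\log(j+1)}j\ge\frac{\log(M+1)}M\ge2\theta^2,$$
so $j\theta\le k_j/2$. Part 2 now follows from (7).

For fixed $m$, the law of the first $m$ signs converges to the zero-drift law as $\theta\to0$. By part 2,
$$\limsup_{\theta\to0} P(N\le M(\theta))\le\gamma+Cm^{-1/8}.$$
By (7), errors made at or after time $m$ have probability at most $Cm^{-1/8}$, uniformly in $\theta$. Letting $m\to\infty$ proves part 3. ∎

We now prove Theorem 1. "Eventually" means almost surely for all large $n$.

*Preliminary bounds.* By (3), $\sup_nEw_n^{-1/2}<\infty$. Apply Markov's inequality, and apply Lemma 8 from time $n-j$ with $j=\lceil C\log n\rceil$. Borel–Cantelli then shows that eventually
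$$w_n\ge n^{-4},\qquad |V_n|\ge n^{-C}.$$
Since no $V_i$ vanishes, eventually $\min_{i\le n}|V_i|\ge n^{-C}$.

The increments of $\ell_n$ are bounded and have conditional mean at least $\lambda_0$. Use Azuma's inequality when $n-i$ exceeds a large multiple of $\log n$, and boundedness otherwise. This shows that eventually
$$\ell_n-\ell_i\ge\tfrac12\lambda_0(n-i)-C\log n\qquad\text{for all }0\le i\le n.\tag{8}$$

*Lower bound.* Let $i$ be the first index attaining $\min_{k\le n}d_k$. No earlier median lies between $X_i$ and $x^*$, so $f_i=e^{\ell_i}$ there. Thus $d_i=|V_i|e^{-\ell_i}/2$. By (8), there is a constant $a>0$ such that eventually
$$\min_{k\le n}d_k\ge r_n:=n^{-a}e^{-\ell_n}.\tag{9}$$

*Upper bound.* From any central time $i$, a run of $H-1=\lceil2/\chi\rceil$ answers equal to $-1$ leads to $V_{i+H-1}\ge1/2$. This run has conditional probability at least $e_0^{H-1}$. The ratio in Lemma 6 always satisfies $R_{k+1}\ge(q/p)R_k$. Therefore (4) gives, at central times,
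$$E[\sqrt{R_{i+H}}\mid\mathcal G_i]\le\Big(1-\tfrac14(1-\rho)\big(e_0\sqrt{q/p}\big)^{H-1}\Big)\sqrt{R_i}.$$
By Lemma 7, for any $\mathcal G_n$-measurable $y\in(0,x^*)$,
$$P(X_{n+j}\le y\mid\mathcal G_n)\le Ce^{-cj}\big(\mu_n([y,x^*])^{-1/2}+w_n^{-1/2}\big).\tag{10}$$
The mirror bound holds to the right of $x^*$.

Let $A_n\in\mathcal G_n$ be the event that $w_n\ge n^{-4}$ and that both $[x^*-r_n,x^*]$ and $[x^*,x^*+r_n]$ lie in $(0,1)$ and have $\mu_n$-mass $n^{-a}$. By (8) and (9), $A_n$ holds eventually. By (10), for a large constant $C'$,
$$P\big(A_n\cap\{d_{n+j}\ge r_n\text{ for some }j\ge C'\log n\}\big)\le Cn^{-2}.$$
Apply Borel–Cantelli and take $n=m-\lceil C'\log m\rceil$. Since $\ell_m-\ell_n\le C\log m$, almost surely for all large $m$,
$$d_m\le e^{-\ell_n}\le m^Ce^{-\ell_m}.$$
Together with (9), this proves $\log d_n=-\ell_n+O(\log n)$. In particular, eventually
$$e^{-n}\le d_n\le e^{-\lambda_0n/3}.\tag{11}$$

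For the FHW algorithm with $\theta(x)\to0$, the conditional error probabilities tend to $e_*$ by Lemma 9. The martingale strong law then gives the limit of $\ell_n/n$. For the classical PBA, $\ell_n$ has i.i.d. increments with mean $\lambda_0$ and variance $pq\log^2(p/q)$, so the central limit theorem applies. ∎

## 7. Proof of Theorem 2

Put $u_s=x_s-x^*$ and $\Gamma_t=\sum_{s\le t}u_s^2$. Lemma 9 with $\vartheta=c_0d_n$, together with Borel–Cantelli, gives
$$E[N_nd_n^2\mid\mathcal G_n]\le C\log(e/d_n),\qquad N_nd_n^2\le C\log(en/d_n)\ \text{ eventually}.\tag{12}$$

**(a)** Observations with $|u_s|<1/t$ contribute at most $1/t$ to $\Gamma_t$. Hence
$$\Gamma_t\le\frac1t+\sum_{n<t:\ d_n\ge1/t}N_nd_n^2 .$$
By (6) and (12),
$$E\Gamma_t\le C\log^2t,\qquad\Gamma_t=O(\log^2t)\ \text{ a.s.}\tag{13}$$
Now use $(\bar x_t-x^*)^2\le\Gamma_t/t$.

**(b)** For any $r\in(0,1)$,
$$|\bar x_t-x^*|\le r+\frac1t\sum_{n<t:\ d_n>r}N_nd_n.\tag{14}$$
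Split the sum into the ranges $2^kr<d_n\le2^{k+1}r$. By Proposition 5 and (12), its expectation is at most
$$C\sum_{k\ge0}(2^kr)^{-1}\log(e/r)\le Cr^{-1}\log(e/r).$$
Taking $r=\sqrt{\log t/t}$ gives the expectation bound.

For the almost sure bound, consider the indices $n$ with $2^{-k-1}<d_n\le2^{-k}$, for large $k$. By (11) and Theorem 1, they satisfy $n\le Ck$ and $\ell_n=k\log2+O(\log k)$. By (8), any two of them differ by $O(\log k)$. Consequently, as $r\to0$,
$$\sum_{n:\,d_n>r}d_n^{-1}=O\big(r^{-1}\log\log(1/r)\big)\quad\text{a.s.}$$
Insert this and (12) into (14), with $r=\sqrt{(\log t)(\log\log t)/t}$.

**(c)** Here $\theta(x)=|x-x^*|/2\le1/2$, so the upper bounds follow from (a) and (b). For the lower bounds, let $t$ be large. Take $x^*=1/2+\varepsilon$, not a possible median, with $\varepsilon\in[\varepsilon_t/2,\varepsilon_t]$ and $\varepsilon_t$ as specified below.

*Rational $p$.* Take $\varepsilon_t=\sqrt{\log t/t}$. Then $M(\varepsilon/2)\ge t$. By Lemma 9, with probability at least $(1-\gamma)/2$ the first test is still running at time $t$. In that case $|\bar x_t-x^*|=\varepsilon$.

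*The case $p=(1+\sqrt5)/4$.* Now $\beta=2p$ is the golden ratio, and $2q=\beta^{-2}=1-\beta^{-1}$. By (1),
$$1-|V_n(1/2)|=\beta^{-j_n}$$
for integers $j_n\ge0$ with $j_0=0$. From $0$, the sequence $j_n$ moves to $2$. From $j\ge1$, it moves to $j-1$ after an expanding answer and to $j+2$ after a contracting one. Also, $X_n=1/2$ exactly when $j_n=0$.

Take $\varepsilon_t=a(\log t)/\sqrt t$, with a small constant $a$ chosen below, and put $n_1=\lfloor\log t/(8\log\beta)\rfloor$. Suppose $n<n_1$ and $j_n\ge1$. The mass between $X_n$ and $1/2$ is at least $(1-\beta^{-1})/2=q$, and $f_n\le t^{1/8}$. Thus
$$|X_n-1/2|\ge qt^{-1/8}>2\varepsilon .$$
This has two consequences.

First, such a test has $d_n\ge qt^{-1/8}/2$. By (12), all such tests together have expected length $O(t^{1/4}\log^2t)$. Their total length is therefore at most $t^{1/3}$ with probability tending to one.

Second, in such a test the correct answer is expanding for the point $1/2$. Hence for $n<n_1$,
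$$E[j_{n+1}-j_n\mid\mathcal G_n]\le-(p-2q)+3\cdot\mathbf 1\{j_n=0\},$$
where $p-2q>0$. Since $j_{n_1}\ge0$, the expected number of tests at $1/2$ among the first $n_1$ is at least $(p-2q)n_1/3$.

Each test at $1/2$ lasts longer than $M(\varepsilon/2)$ with conditional probability at least $(1-\gamma)/2$. Let $K'\le n_1$ count these long tests among the first $n_1$ tests, and put $\eta=(p-2q)(1-\gamma)/12$. Then $EK'\ge2\eta n_1$, so $P(K'\ge\eta n_1)\ge\eta$.

For large $t$ we have $M(\varepsilon/2)\ge t/(a^2\log t)$. So $\eta n_1M(\varepsilon/2)\ge t$ if $a^2=\eta/(16\log\beta)$. With probability at least $\eta/2$, the first $t$ observations therefore all belong to the first $n_1$ tests, and all but at most $t^{1/3}$ of them are taken at $1/2$. On this event,
$$|\bar x_t-x^*|\ge\varepsilon-t^{-2/3}\ge\varepsilon_t/4 .$$
This proves the second lower bound. ∎

## 8. Proof of Theorem 3

The logarithmic excess length of the tests makes $\bar x_t$ inaccurate, but it also provides enough information about the slope to correct the error.

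*Step 1: the design is sufficiently spread out.* Write $\theta_i=\theta(X_i)$, so that $\theta_i\asymp d_i$. Call test $i$ *long* if $N_i>M(\theta_i)$. By (11) and Lemma 9, its conditional probability of being long is eventually at least $(1-\gamma)/2$. By the martingale strong law, eventually at least $(1-\gamma)n/5$ of the tests with index in $[n/2,n]$ are long.

By (11), each of these satisfies
$$N_id_i^2\ge c\log(1/\theta_i)\ge cn,\qquad N_i\ge e^{cn}.$$
Using (11) and (12) for an upper bound on $T_n$, we find constants $a,c,C>0$ such that eventually
$$e^{an}\le T_n\le e^{Cn},\qquad\Gamma_{T_n}\ge cn^2.\tag{15}$$
Choosing $n$ with $T_n\le t<T_{n+1}$ shows that, almost surely for all large $t$,
$$\Gamma_t\ge c\log^2t.\tag{16}$$

*Step 2: the nonlinearity is negligible.* Write $Y_s=bu_s+h_s+\epsilon_s$, where $\epsilon_s$ is $Y_s$ minus its conditional mean given the earlier observations. Since $EY(x)$ is bounded, $|h_s|\le C|u_s|^{1+\alpha}$. By Proposition 5 and (12),
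$$E\sum_{s\ge1}|u_s|^{2+\alpha}\le C\sum_{k\ge0}(k+1)2^{-k\alpha}<\infty .$$
So almost surely $u_s\to0$, $\sum|u_sh_s|<\infty$ and $\sum h_s^2<\infty$. Cauchy–Schwarz, applied to the tail of the last series, gives $\sum_{s\le t}|h_s|=o(\sqrt t)$.

*Step 3: the fitted line.* Bars denote averages over $s\le t$. The conditional variances of the $\epsilon_s$ tend to $\sigma^2$, and their conditional $(2+\alpha)$-th moments are bounded. The martingale central limit theorem gives $\sqrt t\,\bar\epsilon\Rightarrow\mathcal N(0,\sigma^2)$.

By (13), $E(\sum_{s\le t}u_s\epsilon_s)^2\le CE\Gamma_t\le C\log^2t$. By Theorem 2(b), $\sqrt t\,\bar u=O_P(\sqrt{\log t})$. With (16) and Step 2, the least-squares slope $\hat b$ therefore satisfies
$$\hat b-b=\frac{\sum_{s\le t}u_s(h_s+\epsilon_s)-t\bar u(\bar h+\bar\epsilon)}{\Gamma_t-t\bar u^2}=O_P\Big(\frac1{\log t}\Big).$$
Since $\hat x_t=\bar x_t-\bar Y/\hat b$,
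$$\sqrt t\,(\hat x_t-x^*)=\frac{(\hat b-b)\sqrt t\,\bar u-\sqrt t\,\bar h-\sqrt t\,\bar\epsilon}{\hat b}=-\frac{\sqrt t\,\bar\epsilon}b+o_P(1).$$
This is the asserted limit law.

*Step 4: the uncorrected average.* By (15), $T_n\ge e^{a/2}T_{n-1}$ infinitely often. For these $n$ we have $N_n\ge cT_n$, and so $N_n\ge e^{an/2}$ once $n$ is large. By Lemma 9(2) and Borel–Cantelli, eventually every test with $N_n\ge e^{an/2}$ is long. Thus infinitely often
$$(N_nd_n)^2\ge cN_n\log(1/\theta_n)\ge cT_nn\ge cT_n\log T_n.$$
Between times $T_{n-1}$ and $T_n$, the quantity $t(\bar x_t-x^*)$ changes by $\pm N_nd_n$. At one of these two times its absolute value is therefore at least $c\sqrt{t\log t}$. ∎

## 9. Proof of Theorem 4

*The answers satisfy (E) and (N).* On the block $T2^{j-1}<m\le T2^j$,
$$(k_m^T)^2\ge2T2^j\log\big(6(1+|j|)^2/q\big).$$
By Hoeffding's maximal inequality, a crossing in the wrong direction during this block has probability at most $q/(6(1+|j|)^2)$. The sum over $j\in\mathbb Z$ is less than $q/2$. After the random reversal, (E) holds, and (N) holds with $e_0=q/2$.

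If a test at $x^*$ itself never stops, assign it a fair random answer and continue the process for the purpose of analysis. This only adds queries. The proof of Proposition 5 did not assume $X_n\ne x^*$, so the proposition applies, with a constant depending only on $p$.

*Length of a test.* Suppose the absolute drift is at least $\vartheta\in(0,1]$. Write $m=y\vartheta^{-2}$ with $y\ge1$. Then
$$|j(m)|\le1+\log_2y+|\log_2(\vartheta^2T)|.$$
The inequality $k_m^T\le m\vartheta/2$ is equivalent to $16\log(6(1+|j(m)|)^2/q)\le y$. It therefore holds for all $y\ge CL(\vartheta^2T)$. For such $m$, Hoeffding's inequality gives $P(N>m)\le e^{-m\vartheta^2/8}$. Hence
$$EN\le C\vartheta^{-2}L(\vartheta^2T).\tag{17}$$

*Summing over scales.* Let $r=(z/(c_0^2T))^{1/(2\kappa)}$. Let $O_k$ be the total number of observations taken at a distance in $(2^kr,2^{k+1}r]$ from $x^*$. At these points the absolute drift is at least $\vartheta_k=c_0(2^kr)^\kappa$, and $\vartheta_k^2T=z4^{k\kappa}$. Since $L(zz')\le L(z)+L(z')$ and $L\ge1$, Proposition 5 and (17) give
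$$EO_k\le C\,T\,\frac{L(z)}z\,(k+1)4^{-k\kappa}.\tag{18}$$

If $|\tilde x_T-x^*|>r$, then $\sum_{k\ge0}O_k\ge T/2$. Markov's inequality and (18) prove the first assertion.

For $\kappa>1/2$, take $z=1$. Then
$$E|\bar x_T-x^*|\le r+\frac1T\sum_{k\ge0}2^{k+1}r\,EO_k\le r+Cr\sum_{k\ge0}(k+1)2^{k(1-2\kappa)}\le Cr,$$
which is the second assertion. ∎

**Optimality.** The matching lower bound is the standard two-point argument; compare [6, 8]. Suppose $h=(4c_0^2T)^{-1/(2\kappa)}\le1$. Consider $\pm1$ observations with mean $-c_0x^\kappa$ for $x>h$, and with mean either $-c_0h^\kappa$ or $+c_0h^\kappa$ on $[0,h]$. These two models satisfy the hypothesis of Theorem 4, with roots $0$ and $h$ respectively. For any algorithm, the Kullback–Leibler divergence between their laws after $T$ queries is $O(Tc_0^2h^{2\kappa})=O(1)$. So in one of the models the error is at least $h/2$ with probability bounded away from zero.

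**Sub-Gaussian observations.** The proof uses the signs only through Hoeffding's inequalities. It therefore also applies when $Y(x)-g(x)$ is centred and $1$-sub-Gaussian, $g(x)$ has the sign of $x^*-x$, and $S_m$ sums the raw observations. Here one takes $\theta=|g|$ and $c_0\le1$. After rescaling and a change of sign, this is the model of [6]. Their local growth and separation assumptions imply our global bound with a smaller $c_0$.

**Unknown budgets.** Restarting with budgets $1,2,4,\dots$ and reporting the estimate from the last completed run gives the bounds of Theorem 4 at every time, with different constants.
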